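\documentclass[12pt,oneside]{amsproc}

\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rim}{Remark}[section]

\newcommand{\Wo}{\mathring{W}}

\title[A sum of two squares and sharp estimates of derivatives]
{A Sum of Two Squares and Sharp Estimates\\ of Derivatives in Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\noindent UDC 517.518.23

\begin{abstract}
The best constant $A_{n,k}(x)$ in the estimate
$|f^{(k)}(x)|\leqslant A_{n,k}(x)\|f^{(n)}\|_{L_2[0;1]}$,
where $f\in\Wo^n_2[0;1]$ and $0\leqslant k\leqslant n-1$, is considered.
By integration by parts, $A^2_{n,k}$ is written as a sum of two squares
built from one antiderivative of one Legendre polynomial.
From this formula, a short proof is obtained of the theorem of Garmanova and Sheipak:
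the local maxima of $A_{n,k}$ grow towards the midpoint of the interval,
and for even~$k$ the norm of the embedding
$\Wo^n_2[0;1]\hookrightarrow\Wo^k_\infty[0;1]$
is the explicitly known number $A_{n,k}(1/2)$.
Neither recurrence relations nor induction are used.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the sharp constant in the embedding
$\Wo^n_2[0;1]\hookrightarrow\Wo^k_\infty[0;1]$,
where $n$ and $k$ are integers with $0\leqslant k\leqslant n-1$.
A real function $f$ belongs to $\mathcal H:=\Wo^n_2[0;1]$ if
$f,f',\ldots,f^{(n-1)}$ are absolutely continuous and vanish at $0$ and $1$,
and $f^{(n)}\in L_2[0;1]$.
Writing $\|\cdot\|$ for the norm of $L_2[0;1]$, we put
$$
A_{n,k}(x):=\sup\bigl\{|f^{(k)}(x)|:\ f\in\mathcal H,\ \|f^{(n)}\|=1\bigr\},
\qquad
\Lambda_{n,k}:=\sup_{x\in[0;1]}A_{n,k}(x).
$$
The number $\Lambda_{n,k}$ is the norm of the embedding.
To find it, one has to decide which local maximum of $A_{n,k}$ is the largest.

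In~\cite{Kalyab}, Kalyabin expanded $A^2_{n,k}$ in squares of antiderivatives of
the Legendre polynomials, settled the cases $k=0,1,2$, and conjectured that the
midpoint is the global maximum point whenever $k$ is even.
In~\cite{NazM}, Mukoseeva and Nazarov showed that the midpoint gives a local
maximum for even~$k$ and a local minimum for odd~$k$, and they verified the
conjecture for $k=4,6$ with the help of a computer.
The cases $k=3,5$ were treated in~\cite{ShG}.

The general theorem is due to Garmanova and Sheipak~\cite{GarmSh}.
They proved that, for every~$k$, the local maxima of $A_{n,k}$ do not decrease
as one approaches the midpoint, and they computed $\Lambda_{n,k}$ for even~$k$.
Their argument starts from a previously known recurrence between $A^2_{n,k}$ and
$A^2_{n-1,k-1}$ and from recurrences for the antiderivatives of the Legendre
polynomials. One induction factors $(A^2_{n,k})'$.
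A second, which calls on the theorem of~\cite{NazM}, shows that the zeros of the
factors interlace and identifies the maxima.
The maxima are then compared by means of an envelope,
and a third induction evaluates the constant.
An expression for $A^2_{n,k}$ through hypergeometric functions was
given by Garmanova in~\cite{Garm}.

Our aim is a simpler proof of these results, in which $n$ and $k$ stay fixed.
We keep the envelope of~\cite{GarmSh}. The recurrences, the inductions, the
interlacing and the appeal to~\cite{NazM} are all replaced by the identity
\begin{equation}
\label{eq:intro}
(2n-2k-1)A^2_{n,k}=(2n-k)^2y^2+x(1-x)(y')^2,
\qquad y:=\frac{\bigl((x^2-x)^n\bigr)^{(k)}}{n!},
\end{equation}
which we derive directly from the definition of $A_{n,k}$.
None of the results quoted above is assumed.

The note is arranged as follows.
Sec.~2 records the differential equation for~$y$;
Sec.~3 contains the proof of~\eqref{eq:intro} and the description of the local extrema;
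in Sec.~4, the maxima are compared;
in Sec.~5, the constants are evaluated;
Sec.~6 deals with the symmetry of the extremal functions.

Throughout, $\langle\cdot,\cdot\rangle$ is the inner product of $L_2[0;1]$,
$\mathcal P$ is the space of polynomials of degree less than~$n$, and
$$
m:=n-k\geqslant1,\qquad N:=n+m=2n-k\geqslant 2 .
$$

\section{A differential equation for the antiderivative of the Legendre polynomial}

Let $w(x):=(x^2-x)^n/n!$, so that $w\in\mathcal H$.
Then $P:=w^{(n)}$ is the shifted Legendre polynomial of degree~$n$,
with $P(0)=(-1)^n$ and $P(1)=1$, and $y=w^{(k)}$ is its antiderivative of order~$m$.
The following equation is classical; it also appears in~\cite[Lemma~2.2]{GarmSh}.

\begin{lem}
The polynomial $y$ satisfies
\begin{equation}
\label{eq:ode}
x(1-x)y''=(m-1)(1-2x)y'-N(k+1)y.
\end{equation}
\end{lem}

\begin{proof}
Differentiating $(x^2-x)w'=n(2x-1)w$ a total of $k+1$ times gives
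$$
(x^2-x)y''+(k+1)(2x-1)y'+k(k+1)y=n(2x-1)y'+2n(k+1)y,
$$
which is~\eqref{eq:ode}.
\end{proof}

Multiplying~\eqref{eq:ode} by $2y'$ and adding $(1-2x)(y')^2$, we get
\begin{equation}
\label{eq:energy}
\bigl(x(1-x)(y')^2\bigr)'=(2m-1)(1-2x)(y')^2-2N(k+1)yy'.
\end{equation}

\section{The function $A^2_{n,k}$ as a sum of two squares}

We begin with the standard description of $A_{n,k}(x)$ as the distance from a
truncated power to~$\mathcal P$ (cf.~\cite{Kalyab,GarmSh2}).
For $h\in L_2[0;1]$, the solution of $f^{(n)}=h$ with zero initial data at $0$ satisfies
$$
f^{(j)}(x)=\int_0^x\frac{(x-t)^{n-1-j}}{(n-1-j)!}\,h(t)\,dt,\qquad 0\leqslant j\leqslant n-1.
$$
Taking $x=1$, we see that $f\in\mathcal H$ exactly when $h\perp\mathcal P$.
In particular, $P\perp\mathcal P$.

Fix $x\in(0;1)$. Put $S(t):=(x-t)^{m-1}/(m-1)!$ for $t<x$ and $S(t):=0$ for
$t\geqslant x$, and decompose
$$
S=p+R,\qquad p\in\mathcal P,\quad R\perp\mathcal P.
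$$
Then $f^{(k)}(x)=\langle S,f^{(n)}\rangle=\langle R,f^{(n)}\rangle$ for all
$f\in\mathcal H$. The Cauchy--Schwarz inequality, with equality for $f^{(n)}=R$,
and the choice $f=w$ give, respectively,
\begin{equation}
\label{eq:R}
A^2_{n,k}(x)=\langle R,R\rangle,\qquad y(x)=\langle R,P\rangle.
\end{equation}
Since $S$ is not a polynomial, $A_{n,k}>0$ on $(0;1)$.
At the endpoints, both $A_{n,k}$ and $y$ vanish.

\begin{lem}
\label{lem:squares}
On $[0;1]$,
\begin{equation}
\label{eq:squares}
(2m-1)A^2_{n,k}=N^2y^2+x(1-x)(y')^2.
\end{equation}
\end{lem}

\begin{proof}
It suffices to consider $x\in(0;1)$. We express $A^2_{n,k}(x)$, $y(x)$ and $y'(x)$
through the two numbers
$$
a:=R(0)P(0),\qquad b:=R(1)P(1).
$$

1) The operator $D:=(t-x)\,d/dt$, applied for $t\ne x$, maps $\mathcal P$ into
itself, and $DS=(m-1)S$. Hence $DR-(m-1)R\in\mathcal P$.
Also $DP-nP\in\mathcal P$, because the leading terms cancel.
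So in an inner product with $R$ or $P$ we may replace $DR$ by $(m-1)R$ and $DP$ by $nP$.

For $u,v\in\{R,P\}$, the function $(t-x)u(t)v(t)$ is piecewise polynomial and
continuous, even when $m=1$ and $R$ jumps at~$x$.
Integrating its derivative over $[0;1]$, we find
$$
x\,u(0)v(0)+(1-x)\,u(1)v(1)=\langle u,v\rangle+\langle Du,v\rangle+\langle u,Dv\rangle.
$$
By~\eqref{eq:R} and $P(0)^2=P(1)^2=1$, the pairs $(u,v)=(R,R)$ and $(R,P)$ yield
\begin{equation}
\label{eq:ab}
xa^2+(1-x)b^2=(2m-1)A^2_{n,k}(x),\qquad xa+(1-x)b=Ny(x).
\end{equation}

2) We have $y^{(m)}=P$ and $y^{(j)}(0)=0$ for $j<m$, so Taylor's formula for $y'$ reads
$y'(x)=S(0)P(0)+\langle S,P'\rangle$. Since $R\perp P'$ and $P\perp p'$,
$$
\langle S,P'\rangle=\langle p,P'\rangle=p(1)P(1)-p(0)P(0).
$$
As $R(0)=S(0)-p(0)$ and $R(1)=-p(1)$, this means that
\begin{equation}
\label{eq:diff}
a-b=y'(x).
\end{equation}

Now substitute~\eqref{eq:ab} and~\eqref{eq:diff} into the elementary identity
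\[
xa^2+(1-x)b^2=\bigl(xa+(1-x)b\bigr)^2+x(1-x)(a-b)^2.\qedhere
\]
\end{proof}

Thus $A^2_{n,k}$ is a polynomial. Differentiating~\eqref{eq:squares} with the help
of~\eqref{eq:energy}, and noting that $N-(k+1)=2m-1$, we obtain
\begin{equation}
\label{eq:der}
(A^2_{n,k})'=y'\,\bigl(2Ny+(1-2x)y'\bigr).
\end{equation}

\begin{lem}
\label{lem:max}
The local maximum points of $A^2_{n,k}$ are exactly the zeros of $y'$ in $(0;1)$.
Every other critical point in $(0;1)$ is a strict local minimum point.
\end{lem}

\begin{proof}
The endpoints are not maximum points, since $A_{n,k}$ vanishes there and is positive
in between. Let $x\in(0;1)$.

If $y'(x)=0$, then $x$ is critical by~\eqref{eq:der}, and $y(x)\ne0$
by~\eqref{eq:squares}. At this point, \eqref{eq:der} and~\eqref{eq:ode} give
$$
(A^2_{n,k})''=2Nyy''=-\frac{2N^2(k+1)y^2}{x(1-x)}<0.
$$

If $x$ is critical and $y'(x)\ne0$, then $2Ny=-(1-2x)y'$ at~$x$,
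and~\eqref{eq:ode} turns into $2x(1-x)y''=(N-1)(1-2x)y'$.
Hence $(1-2x)y'y''\geqslant0$ at this point, and
\[
(A^2_{n,k})''=2(N-1)(y')^2+(1-2x)y'y''>0.\qedhere
\]
\end{proof}

\begin{rim}
Formula~\eqref{eq:der} and Lemma~\ref{lem:max} are the counterparts of
Lemmas~3.1 and~3.2 of~\cite{GarmSh}.
Step~1 in the proof of Lemma~\ref{lem:squares} is a one-dimensional instance of the
dilation argument of Rellich and Pohozaev.
For another embedding problem, a relation between a norm and endpoint values,
similar to the first equality in~\eqref{eq:ab}, is obtained from a first integral
in~\cite[Lemma~4.2]{Garm2}.
\end{rim}

\section{Location of the global maximum of $A^2_{n,k}$}

The next statement contains Theorem~4.1 of~\cite{GarmSh}, with strict monotonicity.

\begin{thm}
\label{thm:max}
Taken from left to right, the values of $A^2_{n,k}$ at its local maximum points
strictly increase on $[0;1/2]$ and strictly decrease on $[1/2;1]$.
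For even~$k$, the only global maximum point is $1/2$.
For odd~$k$, the point $1/2$ is a local minimum point, and the global maximum is
attained exactly at the two local maximum points closest to~it.
\end{thm}

\begin{proof}
Consider the envelope
$$
B_{n,k}:=A^2_{n,k}+\frac{x(1-x)}{k+1}\,(y')^2 .
$$
By~\eqref{eq:der} and~\eqref{eq:energy}, the terms with $yy'$ cancel in its derivative:
$$
B'_{n,k}=\frac{N}{k+1}\,(1-2x)(y')^2 .
$$
Since $y'$ is a nonzero polynomial, $B_{n,k}$ strictly increases on $[0;1/2]$ and
strictly decreases on $[1/2;1]$. By Lemma~\ref{lem:max}, it coincides with
$A^2_{n,k}$ at every local maximum point of $A^2_{n,k}$. This proves the first assertion.

Next, $y(1-x)=(-1)^ky(x)$, so $A^2_{n,k}$ is symmetric about $1/2$
by~\eqref{eq:squares}. Its global maximum points are therefore the local maximum
points closest to $1/2$. For even~$k$, we have $y'(1/2)=0$, so $1/2$ is itself a
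local maximum point. For odd~$k$, we have $y(1/2)=0$, and then $y'(1/2)\ne0$
by~\eqref{eq:squares}. By Lemma~\ref{lem:max}, the critical point $1/2$ is then a
strict local minimum point.
\end{proof}

\begin{rim}
The function $B_{n,k}$ was introduced in~\cite{GarmSh}, where an analogy with the
Sonin--P\'olya theorem was pointed out. Identity~\eqref{eq:squares} explains the
analogy: $B_{n,k}$ is a constant multiple of $y^2+x(1-x)(y')^2/(N(k+1))$,
which is Sonin's function for Eq.~\eqref{eq:ode} (see~\cite[Sec.~7.31]{Szego}).
\end{rim}

\section{The constants $\Lambda^2_{n,k}$ for even $k$}

We now recover the formulas of~\cite[Secs.~5 and~6]{GarmSh}. As usual, $(-1)!!=1$.

\begin{thm}
For $k=2l\leqslant n-1$, the embedding constants on $[0;1]$ and on $[-1;1]$ are given by
\begin{align*}
\Lambda^2_{n,k}&=\frac{((k-1)!!)^2}{2^{4n-3k-2}\,((n-l-1)!)^2\,(2n-2k-1)},\\
\Lambda^2_{n,k,[-1;1]}&=\frac{((k-1)!!)^2}{2^{2n-k-1}\,((n-l-1)!)^2\,(2n-2k-1)}.
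\end{align*}
\end{thm}

\begin{proof}
Since $y'(1/2)=0$, Theorem~\ref{thm:max} and~\eqref{eq:squares} give
$\Lambda^2_{n,k}=N^2y(1/2)^2/(2m-1)$.
The number $y(1/2)$ is $k!$ times the coefficient of $s^{2l}$ in
$w(1/2+s)=(s^2-1/4)^n/n!$. As $N=2(n-l)$ and $k!=2^l\,l!\,(k-1)!!$, we get
$$
N|y(1/2)|=\frac{2(n-l)\,k!}{4^{n-l}\,l!\,(n-l)!}
=\frac{(k-1)!!}{2^{2n-3l-1}\,(n-l-1)!},
$$
and the first formula follows. Passing from $f$ to $f((1+s)/2)$, $s\in[-1;1]$,
multiplies the square of the $k$th derivative by $2^{-2k}$ and the squared $L_2$ norm
of the $n$th derivative by $2^{1-2n}$. Hence
$\Lambda^2_{n,k,[-1;1]}=2^{2n-2k-1}\Lambda^2_{n,k}$, which is the second formula.
\end{proof}

\begin{rim}
By~\eqref{eq:squares}, $A_{n,k}\geqslant N|y|/\sqrt{2m-1}$, and by
Lemma~\ref{lem:max} equality holds at the maximum points of $A_{n,k}$.
So, for $k$ of either parity,
$$
\Lambda_{n,k}=\frac{2n-k}{n!\,\sqrt{2n-2k-1}}\;
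\max_{x\in[0;1]}\Bigl|\bigl((x^2-x)^n\bigr)^{(k)}\Bigr|.
$$
\end{rim}

\section{Symmetry of the extremal functions}

The last conclusion of~\cite{GarmSh} also follows, without a formula for the extremal spline.
Let $f\in\mathcal H$, $f\ne0$, satisfy $|f^{(k)}(x)|=\Lambda_{n,k}\|f^{(n)}\|$ at some
point~$x$. Then $x$ is a global maximum point of $A_{n,k}$. By the case of equality
in the Cauchy--Schwarz inequality, $f^{(n)}$ is a nonzero multiple of the function
$R$ associated with~$x$.

For even~$k$, Theorem~\ref{thm:max} forces $x=1/2$, so $f$ is unique up to a factor.
The function $f(1-t)$ is extremal too, and it has the same nonzero $k$th derivative at
$1/2$. Therefore $f(1-t)=f(t)$.
For odd~$k$, the function $f$ is a spline whose only knot is $x\ne1/2$,
so it is neither even nor odd about the midpoint.

\end{document}
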